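\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\varepsilon}

\title{Weighted versions of the P\'osa--Seymour and bandwidth theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of $K_n$ weights in $[0,1]$, and call a clique heavy if its edges have average weight at least $t$. We prove that if every vertex has weighted degree at least $(\frac1r+(1-\frac1r)t+o(1))n$, then the vertices can be arranged in a cycle so that every $r$ consecutive vertices form a heavy clique. More generally, under the same condition every $r$-colorable graph on $n$ vertices with bounded degree and sublinear bandwidth can be embedded so that all of its $r$-cliques are heavy. The degree condition is asymptotically best possible for every $r$ and $t$. This extends to a wide class of spanning subgraphs the threshold that Balogh, Kemkes, Lee and Young conjectured for clique factors.
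\end{abstract}

\section{Introduction}

One minimum degree condition is responsible for many spanning subgraphs. By the theorem of Hajnal and Szemer\'edi \cite{HS}, minimum degree $(1-\frac1r)n$ forces a $K_r$-factor when $r$ divides $n$. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved, for large $n$, the conjecture of P\'osa and Seymour that it even forces the $(r-1)$st power of a Hamilton cycle. The bandwidth theorem of B\"ottcher, Schacht and Taraz \cite{BST} shows that, with $o(n)$ added to the degree, it forces every $r$-colorable spanning subgraph of bounded degree and sublinear bandwidth.

Balogh, Kemkes, Lee and Young \cite{BKLY} asked for an edge-weighted counterpart of this theory. Let $w\colon E(K_n)\to[0,1]$, and let $\delta_w(K_n)$ be the least total weight of the edges at a vertex. Given $t\in(0,1)$, a copy of $K_r$ is \emph{heavy} if its weight is at least $t\binom r2$. As a first case they considered $K_r$-factors with all cliques heavy, and conjectured that the threshold for $\delta_w(K_n)/n$ is asymptotically
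\[ \frac1r+\Big(1-\frac1r\Big)t . \]
They proved this for $r=2$ and for $t$ small in terms of $r$, and gave the upper bound $\frac{1+t}2$ in general. Balogh, Molla and Sharifzadeh \cite{BMS} settled the case $r=3$, and Sun, Wei and Yang \cite{SWY} the case $r=4$.

These results concern disjoint cliques. When cliques overlap, a single edge contributes to several of them, and one edge cannot be judged apart from the others. We show that the same threshold nevertheless governs the whole class of graphs in the bandwidth theorem.

\begin{theorem}\label{thm:main}
For all integers $r\ge2$, $\Delta\ge2$ and reals $t\in(0,1)$, $\eps_0>0$ there exist $\beta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $H$ be a graph on $[n]$ with maximum degree at most $\Delta$, such that $|i-j|\le\beta n$ for every edge $ij$. Suppose that $H$ has a proper coloring with colors $0,1,\dots,r$ in which color $0$ appears only on vertices $i\le\beta n$. If
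\begin{equation}\label{eq:deg}
\delta_w(K_n)\ge\Big(\frac1r+\Big(1-\frac1r\Big)t+\eps_0\Big)n,
\end{equation}
then $K_n$ contains a copy of $H$ in which every $r$-clique is heavy.
\end{theorem}

The color $0$ lets us treat powers of cycles of every length, and so we obtain a weighted P\'osa--Seymour theorem.

\begin{corollary}\label{cor:cycle}
If $n$ is large and \eqref{eq:deg} holds, then the vertices have a cyclic ordering in which every $r$ consecutive vertices form a heavy clique.
\end{corollary}
\begin{proof}
Let $H$ be the $(r-1)$st power of $C_n$. Cut the cycle into fewer than $r$ consecutive arcs with $r+1$ vertices, followed by arcs with $r$ vertices. Color the former $1,\dots,r,0$ and the latter $1,\dots,r$. Number the vertices by their distance along the cycle from the start of the first arc. Adjacent vertices then have numbers differing by at most $2r$, and color $0$ appears only among the first $2r^2$ vertices.
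\end{proof}

Taking $H$ to be a $K_r$-factor shows that Theorem \ref{thm:main} contains the conjecture of \cite{BKLY}. Taking $H$ to be an $F$-factor, for a fixed $r$-colorable graph $F$, gives a weighted form of the Alon--Yuster theorem \cite{AY}. Planar graphs of bounded degree have sublinear bandwidth \cite{BPTW}. Hence weighted degree $(\frac{1+2t}3+o(1))n$ suffices to embed any $3$-colorable triangulation of bounded degree with all of its faces heavy.

Section \ref{sec:lower} gives two constructions showing that \eqref{eq:deg} is sharp, and Section \ref{sec:upper} contains the proof. Lang and Sanhueza-Matamala \cite{LS1,LS2} have shown, for graphs and for hypergraphs, that embedding problems of this kind come down to connectivity, a fractional factor, and a divisibility condition. We follow that plan, and the new work lies in establishing these properties at the sharp threshold. The main point is Lemma \ref{lem:conn}: any heavy $r$-clique can be turned into any other by exchanging one vertex at a time, while staying heavy throughout.

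\section{Lower bound}\label{sec:lower}

Throughout we write
\[ \sigma=\Big(1-\frac1r\Big)(1-t), \]
so that the threshold is $1-\sigma$. The first construction below comes from \cite[Proposition 2.1]{BKLY}. The second has no counterpart for factors.

\begin{proposition}
For all $r\ge2$, $t\in(0,1)$ and $\eta>0$, and all large $n$, there is a weighting with $\delta_w(K_n)\ge(1-\sigma-\eta)n$ for which the conclusion of Corollary \ref{cor:cycle} fails. If $r$ is even, $\sigma<\frac12$ and $2r$ divides $n$, then there is such a weighting that also has a $K_r$-factor with all weights equal to $1$.
\end{proposition}
\begin{proof}
We may assume that $\eta$ is small. Give weight $1$ to the edges meeting a set $A$ of $\lceil n/r\rceil-1$ vertices, and weight $t-\eta$ to the others. A cyclic ordering has $n$ intervals of length $r$, and at most $r|A|<n$ of them meet $A$. The remaining ones are not heavy.

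For the second statement, split the vertices into two equal halves. Use weight $1$ inside the halves and weight $1-2\sigma-\eta$ between them. As an interval of length $r$ slides around a cyclic ordering, the number of its vertices in the first half changes by at most one at each step and has mean $r/2$. So some interval is split evenly. Its weight is $\binom r2-(2\sigma+\eta)\frac{r^2}4<t\binom r2$. In both constructions the degree bound is immediate.
\end{proof}

Thus for even $r$ a connectivity obstruction appears at exactly the same degree as the obstruction to a factor. The proof of connectivity therefore has no room to spare.

\section{Upper bound}\label{sec:upper}

It is convenient to work with the complementary weights $a=(1-w)/\sigma$. For a nonnegative weighting $a$ of the pairs of a set $V$, write $a(S)$ for the total weight of the pairs in $S$. From now on, degrees refer to $a$. We call $S$ \emph{light} if
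\[ 2a(S)\le|S|^2 . \]
An $r$-set is light exactly when it is heavy for $w$, and \eqref{eq:deg} implies that all degrees are at most $(1-\eps_0)n$. We write $S+x$ and $S-x$ for adding and deleting a vertex.

\subsection{First step: connectivity}

A \emph{light tuple} is an ordered light $r$-set.

\begin{lemma}\label{lem:conn}
Let $r\ge2$, and let $a$ be a nonnegative weighting on an $n$-set $V$ with all degrees at most $n-r^2$. Then
\begin{enumerate}
\item[(i)] every vertex lies in a light $r$-set;
\item[(ii)] some $(r+1)$-set has all of its $r$-subsets light;
\item[(iii)] any two light tuples are joined by a sequence of light tuples in which consecutive terms differ in one coordinate.
\end{enumerate}
\end{lemma}
\begin{proof}
We allow multisets, and give two copies of the same vertex the weight $a(x,x)=r^2$. A light multiset of size $r$ then has no repeated vertex. Put $M(x,y)=1-a(x,y)$ and $f(S)=|S|^2-2a(S)$, so that $S$ is light when $f(S)\ge0$. With $\mathbb E$ denoting the average over $z\in V$, we have
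\begin{equation}\label{eq:basic}
M\le1,\qquad \mathbb E\,M(x,z)\ge0,\qquad \mathbb E\,f(U+z)\ge f(U)+1,
\end{equation}
and
\begin{equation}\label{eq:square}
f(U+x+y)=f(U+x)+f(U+y)-f(U)+2M(x,y).
\end{equation}

For each multiset $U$ fix a vertex $z$ maximizing $f(U+z)$, and call it \emph{greedy} for $U$. Adding the greedy vertex increases $f$, and this gives (i). For (ii), take a multiset $Z$ of size $r+1$ that minimizes $a(Z)$. Replacing an element by a random vertex shows that each element has degree at most $r$ within $Z$. Hence $Z$ is a set, and $2a(Z-x)\le r^2$ for every $x\in Z$.

Call two light $r$-sets adjacent if they share $r-1$ vertices. Any two light tuples inside $Z$ are joined as in (iii), because two coordinates can be transposed in three steps by using the spare vertex. It therefore suffices to show that the adjacency relation has only one component.

For $|U|=r$, let $\kappa(U)$ be the component of $U$ if $U$ is light, and a dummy symbol otherwise. For $|U|<r$, let $\kappa(U)=\kappa(U+z)$, where $z$ is greedy for $U$. Define the nonincreasing functions
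\[ \theta_\ell(u)=\max\{1-\ell,\ \min\{\ell-1,\,1-u\}\}. \]
We prove by induction on $\ell\in\{1,\dots,r\}$ that
\begin{equation}\label{eq:claim}
|U|=r-\ell\ \text{ and }\ f(U+z)\ge\theta_\ell(f(U))\quad\Longrightarrow\quad\kappa(U+z)=\kappa(U).
\end{equation}
If $\ell=1$, then $\theta_\ell=0$. In this case $U+z$ and the greedy extension of $U$ are both light, and they are equal or adjacent.

Let $\ell\ge2$, and write $u=f(U)$ and $F(z)=f(U+z)$. Let $Y$ be the set of vertices $z$ with $\kappa(U+z)=\kappa(U)$, and suppose that $X=V\setminus Y$ is nonempty. Let $y\in Y$ be greedy for $U$, let $x$ maximize $F$ on $X$, and put $p=F(x)$ and $q=F(y)$, so that $p\le q$.

For $z\in X$ and $z'\in Y$, the value $\kappa(U+z+z')$ cannot equal both $\kappa(U+z)$ and $\kappa(U+z')$. By the induction hypothesis and \eqref{eq:square},
\begin{equation}\label{eq:cross}
2M(z,z')<\theta_{\ell-1}\big(\min\{F(z),F(z')\}\big)+u-F(z)-F(z').
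\end{equation}

\begin{fact}\label{f1}
We have $p<\ell-1$.
\end{fact}
\begin{proof}
Otherwise $\theta_{\ell-1}\le\ell-2\le p-1$. Then \eqref{eq:cross} gives $2M(x,z)<u-1-F(z)$ for $z\in Y$, and $2M(y,z)<u-1-F(z)$ for $z\in X$. Since $M\le1$, every $z\in V$ satisfies
\[ 2M(x,z)+2M(y,z)<u+1-F(z). \]
Averaging over $z$ contradicts \eqref{eq:basic}.
\end{proof}

\begin{fact}\label{f2}
We have $p<\max\{0,1-u\}$.
\end{fact}
\begin{proof}
Suppose that $p\ge0$ and $p+u\ge1$. By Fact \ref{f1}, $\theta_{\ell-1}(s)\le1-s$ for all $s\le p$. So \eqref{eq:cross} gives
\begin{align*}
2M(x,z)&<g_1(F(z))\ \text{ for } z\in Y, &&\text{where } g_1(s)=1+u-p-s-\min\{p,s\},\\
2M(y,z)&<g_2(F(z))\ \text{ for } z\in X, &&\text{where } g_2(s)=1+u-q-2s.
\end{align*}
Put $h(z)=F(z)-u+1$, so that $\mathbb E\,h\ge2$. Let $Q=h(y)\ge2$ and $P=\max\{0,h(x)\}$. Our assumptions imply $P\le2p$. The functions $g_1$ and $g_2$ are convex, and
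\[ g_1(u-1)\le2,\qquad g_2(u-1)\le2,\qquad g_1(q)=g_2(p)=2-Q-2p\le2-P-Q. \]
We claim that every $z\in V$ satisfies
\begin{equation}\label{eq:mix}
2Q\,M(x,z)+2P\,M(y,z)\le(P+Q)(2-h(z)).
\end{equation}
If $h(z)\le0$, this follows from $M\le1$. If $z\in Y$ and $h(z)>0$, then convexity of $g_1$ on $[u-1,q]$ gives $2M(x,z)<2-(P+Q)h(z)/Q$, and we add the bound $M(y,z)\le1$. If $z\in X$ and $h(z)>0$, then $P=h(x)>0$. Convexity of $g_2$ on $[u-1,p]$ gives $2M(y,z)<2-(P+Q)h(z)/P$, and we add the bound $M(x,z)\le1$.

Inequality \eqref{eq:mix} is strict for $z=y$. Its left side has nonnegative average and its right side has nonpositive average, which is a contradiction.
\end{proof}

Now let $F(z)\ge\theta_\ell(u)$. If $F(z)\ge0$, then $F(z)\ge\min\{\ell-1,\max\{0,1-u\}\}$, and the two facts show that $z\in Y$.

If $F(z)<0$, then $F(z)\ge1-u$ and $F(z)\ge1-\ell$, and in particular $u>1$. Let $z'$ be greedy for $U+z$. Then $f(U+z+z')\ge F(z)+1$, so \eqref{eq:square} gives $F(z')\ge u-1>0$. Hence $z'\in Y$ by the previous paragraph. Moreover,
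\[ f(U+z'+z)\ge\max\{2-u,\,2-\ell\}\ge\theta_{\ell-1}(F(z')). \]
By the induction hypothesis, $\kappa(U+z)=\kappa(U+z+z')=\kappa(U+z')=\kappa(U)$. This proves \eqref{eq:claim}.

Finally, let $S$ be a light set of size $j$, where $1\le j\le r$. If $j\ge2$, then by averaging some $z\in S$ has $2a(S-z)\le j(j-2)$, that is, $f(S-z)\ge1$. If $j=1$, then $f(S)=1$ and $f(\emptyset)=0$. In both cases $S-z$ is light and $f(S)\ge\max\{0,1-f(S-z)\}$, so \eqref{eq:claim} gives $\kappa(S)=\kappa(S-z)$. Repeating this shows that every light $r$-set lies in the component $\kappa(\emptyset)$.
\end{proof}

\subsection{Second step: fractional factors}

A family of subsets of $X$ \emph{tiles} $X$ if its members can be given nonnegative coefficients that sum to $1$ at each vertex of $X$. The next result needs no assumption that $n$ is large. Its proof uses extremal cuts of the kind introduced by Lov\'asz \cite{Lovasz} and Catlin \cite{Catlin}. We take from DeBiasio's recent proof of the Hajnal--Szemer\'edi theorem \cite{DeBiasio} the idea of using Catlin's cut for an induction.

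\begin{proposition}\label{prop:frac}
Let $a$ be a nonnegative weighting on an $n$-set $V$ with all degrees at most $n-1$. For every $1\le m\le n$, the light $m$-sets tile $V$.
\end{proposition}
\begin{proof}
We use induction on $n$. The cases $m=1$ and $m=n$ are trivial, so let $n\ge3$. After scaling, the induction hypothesis reads as follows.
\begin{itemize}
\item[$(*)$] If $\max\{j,2\}\le|X|<n$ and a weighting on $X$ has all degrees at most $\lambda$, then the $j$-sets of weight at most $\frac{j^2\lambda}{2(|X|-1)}$ tile $X$.
\end{itemize}
While two vertices have degree below $n-1$, increase the weight between them. We may thus assume that all degrees equal $n-1$, except that one vertex $v$ has degree $d\le n-1$. Write
\[ N(x,X)=\sum_{y\in X-x}(1-a(xy)),\qquad N(A,B)=\sum_{x\in A}N(x,B). \]
Then $N(x,V)=0$ for $x\ne v$, and $N(v,V)=D:=n-1-d$. Moving a vertex $x$ from $A$ to $B$ in a partition $(A,B)$ increases $N(A,B)$ by $N(x,A)-N(x,B)$.

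\begin{fact}\label{f3}
If $(A,B)$ minimizes $N(A,B)$ among the partitions of $V$ with $v\in A$ and with given nonzero part sizes, then $A$ and $B$ are light.
\end{fact}
\begin{proof}
We have $N(A,A)=D-N(A,B)$ and $N(B,B)=-N(A,B)$, so the partition minimizes both $a(A)$ and $a(B)$. The pairs in $V-v$ have average weight at most $\frac{n-1}{n-2}$, and the pairs at $v$ have average weight at most $1$. A uniformly random $j$-subset $U$ of $V-v$ therefore has
\[ \mathbb E\,2a(U)\le j(j-1)\tfrac{n-1}{n-2}\le j^2\quad\text{and}\quad\mathbb E\,2a(U+v)\le j^2+2j. \qedhere \]
\end{proof}

Suppose first that $m\le n/2$. Minimize $N(A,B)$ over the partitions whose parts both have size at least $m$. A part of size $m$ is light by Fact \ref{f3}. If $|A|>m$, then each $x\in A$ may be moved, so $N(x,A)\ge N(x,B)$ and hence $N(x,A)\ge0$. This says that the degrees within $A$ are at most $|A|-1$, and the light $m$-sets tile $A$ by induction. The same applies to $B$.

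Now let $n/2<m<n$, and put
\[ k=n-m,\qquad e=m-k,\qquad s=2k-1-d,\qquad\text{so that } D=s+e. \]
Call a $k$-set $T$ \emph{good} if $V\setminus T$ is light. It suffices to tile $V$ by good sets, since their complements then tile $V$ after rescaling. The identity $a(V\setminus T)=a(V)-\sum_{x\in T}\deg(x)+a(T)$ shows that $T$ is good exactly when
\begin{equation}\label{eq:good}
2a(T)\le\begin{cases}k^2-s=(k-1)^2+d&\text{if }v\in T,\\ k^2+s+2e=k^2+D+e&\text{if }v\notin T.\end{cases}
\end{equation}
If $k=1$, every $T$ is good. If $s\le0$, all light $k$-sets are good, and they tile $V$ because $k<n/2$. So assume that $k\ge2$ and $s>0$.

\medskip\noindent\textbf{Case 1: $D\le k$.}
Let $p=s(m-1)/k^2$. Minimize $N(A,B)+2p|A|$ over the partitions with $v\in A$ and $|A|,|B|\ge k$. A part of size $k$ is good by Fact \ref{f3}.

If $|B|>k$, then moving one vertex shows that $N(x,B)\ge-p$ for all $x\in B$. By $(*)$, $B$ is tiled by $k$-sets $T$ with
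\[ 2a(T)\le k^2+kp=k^2+s+s(e-1)/k\le k^2+s+2e, \]
and these are good.

If $|A|>k$, then in the same way $N(x,A)\ge p$ for $x\in A-v$. Comparison with the partition $(B+v,A-v)$ gives
\[ N(v,A)\ge D/2-p(|B|+1-|A|)\ge D/2-p(e-1)\ge p. \]
The last step holds because $m-1\le2k$, and so $2pe\le4se/k\le D^2/k\le D$. Since $|A|\le m$, $(*)$ shows that $A$ is tiled by $k$-sets $T$ with $2a(T)\le k^2-k^2p/(m-1)=k^2-s$. These are good as well.

\medskip\noindent\textbf{Case 2: $D>k$.}
Let $W=V-v$, and let $z\in W$ maximize $a(vz)$. There is a nonnegative weighting $b$ on $W$ in which each $x\ne z$ has degree $a(vx)$, and $z$ has degree at most $a(vz)$. To see this, lower the value $a(vz)$, if necessary, to the sum of the other values $a(vx)$. No value now exceeds half of the total. Lay the values out as arcs of a circle, and let $b(xy)$ be the measure of the set of points in the arc of $x$ whose antipodes lie in the arc of $y$.

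Put $a'=a+b$ on $W$, and define $N'$ from $a'$. Then $N'(x,W)=-1$ for $x\ne z$, and $N'(z,W)\ge-1$. For $U\subseteq W-z$ we have
\[ \sum_{x\in U}a(vx)\le b(U)+b(W)\le b(U)+d/2. \]
By \eqref{eq:good}, the following sets are therefore good:
\begin{itemize}
\item the sets $U+v$, where $U\subseteq W-z$, $|U|=k-1$ and $2a'(U)\le(k-1)^2$;
\item the $k$-sets $T\subseteq W$ with $2a'(T)\le k^2+k+e$.
\end{itemize}
Minimize $N'(A,B)+|A|$ over the partitions of $W$ with $z\in B$, $|A|\ge k-1$ and $|B|\ge k$. We tile $A+v$ and $B$ separately.

As in Fact \ref{f3}, the partition minimizes $a'(A)$ and $a'(B)$ for the given sizes. Since $n\ge2k+1$, a uniformly random $(k-1)$-subset $U$ of $W-z$ has
\begin{align*}
\mathbb E\,2a'(U)&\le(k-1)(k-2)\tfrac{n-1}{n-3}\le(k-1)^2,\\
\mathbb E\,2a'(U+z)&\le(k-1)^2+2(k-1)\tfrac{n-1}{n-2}\le k^2.
\end{align*}
So $A+v$ is good if $|A|=k-1$, and $B$ is good if $|B|=k$.

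If $|A|\ge k$, then moving one vertex shows that $N'(x,A)\ge0$ for all $x\in A$. By induction, $A$ is tiled by $(k-1)$-sets that are light for $a'$, and also by $k$-sets that are light for $a'$. Multiply the first tiling by $(k-1)/|A|$ and add $v$ to each of its sets. Multiply the second by $1-(k-1)/|A|$. Together they tile $A+v$ by good sets.

If $|B|>k$, then moving one vertex shows that $N'(x,B)\ge-1$ for $x\in B-z$. Comparison with $(B-z,A+z)$ gives
\[ N'(z,B)\ge-(|B|-|A|)/2\ge-(e+1)/2. \]
After lowering the weights at $z$ by a total of at most $(e-1)/2$, all degrees within $B$ are thus at most $|B|$. By $(*)$, $B$ is tiled by $k$-sets $T$ with
\[ 2a'(T)\le\frac{k^2|B|}{|B|-1}+e-1\le k^2+k+e. \]
These sets are good, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:robust}
Let $0<\eps<\frac12$ and $K\ge(r^2+1)/\eps$. Suppose that a nonnegative weighting on $[K]$ has all degrees at most $(1-2\eps)K$, and let $b_1,\dots,b_K\in[1-\eps,1]$ be rational. Then the light $r$-sets can be given nonnegative coefficients that sum to $b_i$ at each $i$.
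\end{corollary}
\begin{proof}
Let $L$ be a common denominator. Replace each $i$ by $Lb_i$ copies, with weight $r^2$ between copies of the same vertex. All degrees are at most $L((1-2\eps)K+r^2)\le\sum_iLb_i-1$, and a light $r$-set contains at most one copy of each vertex. Apply Proposition \ref{prop:frac} and divide by $L$.
\end{proof}

\subsection{Third step: embedding}

The following consequence of Lemma \ref{lem:conn} will be used to place exceptional vertices.

\begin{lemma}\label{lem:many}
For all $r\ge2$ and $\eps,A>0$ there is $c\in(0,1)$ such that the following holds for large $K$. Suppose that the pairs of $[K]+v$ have weights in $[0,A]$, and that every vertex sends weight at most $(1-2\eps)K$ to $[K]$. Then there are at least $cK^r$ pairs $(U,u)$, with $U\subseteq[K]$ and $u\in[K]\setminus U$, such that $U+u$ and $U+v$ are both light $r$-sets.
\end{lemma}
\begin{proof}
Let $s$ be a large constant, and let $X$ be a random $s$-subset of $[K]$. By Hoeffding's inequality, with probability at least $\frac12$ all degrees within $X+v$ are at most $(1-\eps)s+A\le s+1-r^2$. In that case, by Lemma \ref{lem:conn}, $X+v$ has a light $r$-set containing $v$, a light $r$-set avoiding $v$, and a sequence of exchanges joining the two. The first step that removes $v$ gives a pair $(U,u)$ inside $X$. A fixed pair lies in $X$ with probability at most $(s/K)^r$, so we may take $c=1/(2s^r)$.
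\end{proof}

A bipartite graph with sides $V_1,V_2$ is \emph{$(\gamma,d)$-dense} if it has density at least $d$ between any $V_1'\subseteq V_1$ and $V_2'\subseteq V_2$ with $|V_i'|\ge\gamma|V_i|$. We use the following form of the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{Blowup}. It is a special case of the dense blow-up lemma of Allen, B\"ottcher, H\`an, Kohayakawa and Person \cite{ABHKP}. Note that $\gamma_0$ and $\rho$ do not depend on the number of parts.

\begin{lemma}[\cite{ABHKP}]\label{lem:blowup}
For all $\Delta,D\ge2$ and $\alpha,d>0$ there are $\gamma_0,\rho>0$ such that the following holds for every $K$ and all sufficiently large $m$. Let $G$ and $H$ be graphs with vertex partitions $V_1,\dots,V_K$ and $X_1,\dots,X_K$, where $m\le|V_i|=|X_i|\le2m$. Let $R$ be a graph on $[K]$ with maximum degree at most $D$. Suppose that
\begin{enumerate}
\item[(a)] $G$ is $(\gamma_0,d)$-dense between any two parts, and for $ij\in E(R)$ every vertex of $V_i$ has at least $d|V_j|$ neighbors in $V_j$;
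\item[(b)] $H$ has maximum degree at most $\Delta$, and each $X_i$ is independent;
\item[(c)] each $X_i$ has at least $\alpha|X_i|$ vertices $x$ such that every edge of $H$ meeting $x$ or a neighbor of $x$ joins parts that are adjacent in $R$;
\item[(d)] for each $i$, at most $\rho|X_i|$ vertices $x\in X_i$ are assigned a set $I_x\subseteq V_i$, and these sets satisfy $|I_x|\ge d|V_i|$.
\end{enumerate}
Then $H$ has an embedding in $G$ that maps each $X_i$ to $V_i$, and each $x$ as in \emph{(d)} into $I_x$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps_0<1$. Let $\eps=\eps_0/4$, and round the weights $a$ up to multiples of $\eps$. They now take boundedly many values, all at most $A=1/\sigma+1$, and all degrees are at most $(1-3\eps)n$. It suffices to embed $H$ with all $r$-cliques light for these weights.

Take $c$ from Lemma \ref{lem:many}. Put $C=\lceil4r/c\rceil$, $D=r(C+1)$ and $d=\eps/(10A)$. Fix a positive rational $\delta<\eps/(2C+4)$, and put $\alpha=\delta/(2r)$. Take $\gamma_0$ and $\rho$ from Lemma \ref{lem:blowup}. Let $\gamma$ be small in terms of all these constants and $\Delta$, and put $\mu=2(D+1)\gamma/c$. The regularity lemma with parameter $\gamma$ will give an upper bound $K_1$ on the number of clusters. We then choose, in this order, $\xi$ small in terms of $K_1$, an integer $J$ large, $\beta$ small, and $n$ large.

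\medskip\noindent\textbf{The reduced weighting.}
Apply the regularity lemma simultaneously to the graphs $\{xy:a(xy)\le\lambda\}$, one for each value $\lambda$ (see \cite{KS}). We obtain an exceptional set $V_0$ of at most $\gamma n$ vertices and clusters $V_1,\dots,V_K$ of equal size, with $1/\gamma\le K\le K_1$. We may require that each cluster lies in at most $\gamma K$ pairs that fail to be $\gamma$-regular in one of these graphs.

Let $\hat a(ij)$ be the least value $\lambda$ for which the pairs of weight at most $\lambda$ between $V_i$ and $V_j$ form a $(\gamma,2d)$-dense graph. The largest value always qualifies. Let $G$ be the union of these dense graphs. In a regular pair of clusters, the pairs of weight below $\hat a(ij)$ have density at most $3d$, so the average weight is at least $\hat a(ij)-3dA$. Hence all degrees of $\hat a$ are at most $(1-2\eps)K$. Below, lightness of sets of clusters refers to $\hat a$.

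Lemma \ref{lem:many}, with $v$ a copy of $i$, shows that each $i\in[K]$ lies in at least $cK^{r-1}/2$ light $r$-sets. For $i=1,\dots,K$ in turn, choose a light $r$-set $e_i\ni i$ such that no vertex is used more than $C$ times in the sets $e_i-i$. This is possible, because the vertices already used $C$ times exclude at most $rK^{r-1}/C$ choices. Let $R$ be the union of the cliques on $e_1,\dots,e_K$. Its maximum degree is at most $D$.

Move to $V_0$ each vertex of each $V_i$ that has fewer than $2d|V_j|$ neighbors in $V_j$ for some $ij\in E(R)$. Each cluster loses at most a $D\gamma$ fraction of its vertices. We keep the same names for the new sets. Now $|V_0|\le(D+1)\gamma n$, and condition (a) of Lemma \ref{lem:blowup} holds.

\medskip\noindent\textbf{The exceptional vertices.}
For $v\in V_0$, let $\hat a(vj)$ be the least $\lambda$ such that at least $d|V_j|$ vertices $y\in V_j$ have $a(vy)\le\lambda$. This exceeds the average weight from $v$ to $V_j$ by at most $dA$, so $\sum_j\hat a(vj)\le(1-2\eps)K$. Assign to each $v\in V_0$ in turn a least used pair $(U,u)$ among those given by Lemma \ref{lem:many}. No pair is used more than $\mu n/K^r$ times.

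Let $n_i$ be $|V_i|$ plus the number of exceptional vertices whose pair has $u=i$. Then $\sum_in_i=n$ and $n_i=(1\pm\mu)n/K$. There is a probability distribution $\phi$ on the light $r$-subsets of $[K]$ such that
\[ \sum_{e\ni i}\phi(e)=\frac{rn_i}n\ \text{ and }\ \phi(e_i)\ge\frac\delta K\ \text{ for all }i,\qquad\phi(e)\ge\frac\delta{K^r}\ \text{ for all light }e. \]
Indeed, the two lower bounds use at most $(C+2)\delta/K$ of the sum at any $i$. The remaining amounts are within a factor $1-\eps$ of each other, and Corollary \ref{cor:robust} supplies them.

\medskip\noindent\textbf{Assigning $H$ to clusters.}
Cut $[n]$ into \emph{strips} of $\lceil\beta n\rceil$ consecutive vertices, the last possibly shorter. Every clique of $H$ lies within two consecutive strips. Group the strips into $J$ consecutive \emph{segments} of nearly equal size. Independently for each segment, choose a set according to $\phi$ and order it uniformly at random.

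We now give each strip a light tuple. Let $\{q_0,\dots,q_r\}\subseteq[K]$ be as in Lemma \ref{lem:conn}(ii), and give the first two strips the tuple $(q_1,\dots,q_r)$. Call the first $K^r+2$ strips of each segment \emph{transitional}. The other strips get the tuple chosen for their segment. By Lemma \ref{lem:conn}(iii), we can fill in the transitional strips so that the tuples of consecutive strips differ in at most one coordinate.

Send a vertex of color $j\ge1$ to the $j$th coordinate of the tuple of its strip, and send the vertices of color $0$ to $q_0$. Adjacent vertices go to different clusters. An $r$-clique meeting the first strip goes to an $r$-subset of $\{q_0,\dots,q_r\}$. Any other $r$-clique has one vertex of each color $1,\dots,r$, so it goes to the tuple of one of its strips. In all cases the image is light.

Call a vertex \emph{interior} if its strip and the two strips on each side of it are nontransitional strips of one segment. All but $\xi n$ vertices are interior. For a light $r$-set $e$ and $u\in e$, let $Z(e,u)$ consist of the interior vertices that are sent to $u$ and whose segment chose the set $e$. Each interior vertex lies in $Z(e,u)$ with probability $\phi(e)/r$. Since $J$ is large, Hoeffding's inequality gives an outcome in which
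\[ |Z(e,u)|=\phi(e)n/r\pm2\xi n\qquad\text{for all $e$ and $u$}. \]
Cluster $i$ then receives $n_i\pm3K^r\xi n$ vertices.

\medskip\noindent\textbf{Correcting the assignment.}
The neighbors of a vertex of $Z(U+u,u)$ are all sent into $U$. For each $v\in V_0$, with pair $(U,u)$, select a vertex $x_v\in Z(U+u,u)$ and embed it on $v$. Cluster $i$ is left with $|V_i|\pm3K^r\xi n$ vertices.

If $U+u$ and $U+u'$ are light $r$-sets, we may also select a vertex of $Z(U+u,u)$ and send it to $u'$ instead of $u$. By Lemma \ref{lem:conn}(i) and (iii), applied to first coordinates, any two clusters are joined by a path of fewer than $K$ such steps from $u$ to $u'$. So with at most $3K^{r+2}\xi n$ further selections we can arrange that the set $X_i$ of vertices sent to $i$ has size exactly $|V_i|$, for every $i$.

We make all these selections greedily, at pairwise distance at least $3$ in $H$. A selected vertex excludes at most $\Delta^2+1$ vertices, all in its own segment. At most $2r\mu n/K^r$ selections are made in the segments that chose any given set $e$, while $|Z(e,u)|\ge\delta n/(2rK^r)$. Since $\mu$ is small, there is always room.

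\medskip\noindent\textbf{Finishing the embedding.}
We apply Lemma \ref{lem:blowup} to $H-\{x_v:v\in V_0\}$. Condition (b) holds. For (c), use the vertices of $Z(e_i,i)$ at distance at least $3$ from all selected vertices. There are at least $\delta n/(2rK)\ge\alpha|X_i|$ of them. For (d), give each neighbor $x\in X_j$ of a vertex $x_v$ the set
\[ I_x=\{y\in V_j:a(vy)\le\hat a(vj)\}. \]
No vertex is given two sets, and at most $\Delta\mu n/K\le\rho|X_j|$ vertices of $X_j$ are given one. The lemma now completes the embedding of $H$.

Every edge of this copy has weight at most the corresponding value of $\hat a$. An $r$-clique of $H$ contains at most one selected vertex. If it contains none, then it was sent to a light set of clusters. Otherwise it was sent to a set $U+u'$ or $U+v$ as above, which is also light. Hence every $r$-clique of the copy is light for $a$, and so heavy for $w$.
\end{proof}

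\subsection{Open questions}

Our embedding result is asymptotic, although Lemma \ref{lem:conn} and Proposition \ref{prop:frac} hold for every $n$ with at most a bounded error in the degree. An exact version would have to account for both constructions of Section \ref{sec:lower}.

\begin{ques}
Does Corollary \ref{cor:cycle} remain true if the term $\eps_0n$ in \eqref{eq:deg} is replaced by a constant depending only on $r$ and $t$?
\end{ques}

Theorem \ref{thm:main} does not imply its unweighted counterpart, because a heavy clique may contain a few edges of weight $0$. One could instead ask for a clique to be heavy at each of its vertices.

\begin{ques}
Does \eqref{eq:deg} guarantee disjoint $r$-cliques covering all but $o(n)$ vertices, in which every vertex sends weight more than $t(r-1)$ to the rest of its own clique?
\end{ques}

For weights in $\{0,1\}$ and $t=\frac{r-2}{r-1}$, the threshold in \eqref{eq:deg} is $1-\frac1r$. A positive answer would therefore also contain the approximate form of the Hajnal--Szemer\'edi theorem.

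\end{document}
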